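\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mult}{mult}

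\title{Flow loops and the $\theta$ invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar-Natan and van der Veen conjectured that, for a fibered knot, the top coefficient of their two-variable polynomial $\theta$ is an integer multiple of the Alexander polynomial.
We prove this conjecture and show that the integer is the genus minus the Hopf invariant.
The proof expresses the residues of a normalization of $\theta$ as weighted counts of flow loops of the fibration.
Along the way we prove their conjecture that $\theta$ is the two-loop polynomial, for all knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complement of a fibered knot $K$ carries a flow transverse to the fibers.
The zeta function of its closed orbits is essentially the inverse of the Alexander polynomial $\Delta_K$ \cite{Mil,Fri}.
Every closed orbit winds positively around $K$, so the zeta function has constant term $1$.
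This is a dynamical explanation of the classical test for fiberedness, which asks whether $\Delta_K$ is monic.

In quantum topology, $\Delta_K$ is the first term in the loop expansion of the Kontsevich integral.
The second term is the \emph{two-loop polynomial} $\Theta_K$ \cite{Roz03,GKr}.
Bar-Natan and van der Veen \cite{BV} recently defined an invariant $\theta_K(T_1,T_2)$ by a short formula involving a random walk on a knot diagram.
It can be computed for knots with hundreds of crossings, and it separates knots remarkably well.
They conjectured that it is the two-loop polynomial, and their data suggested a new test for fiberedness:

\begin{conj}[\cite{BV}]\label{conj:BV}
If $K$ is a fibered knot of genus $g$, then the coefficient of $T_2^{2g}$ in $\theta_K$ is an integer multiple of $T_1^g\Delta_K(T_1)$.
\end{conj}

They checked this up to $13$ crossings, and found that nearly all non-fibered knots in that range fail the test.

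Several nearby statements are known.
Ohtsuki \cite{Oht} gave a formula for $\Theta_K$ from a Seifert surface and deduced that its degree is at most $2g$.
L\'opez-Neumann and van der Veen \cite{LV} computed the top coefficients of the ADO invariants of fibered links.
Orland, San Mart\'in Su\'arez, Saunders-A'Court and Svoboda \cite{OSSS} computed the leading term of the Gukov--Manolescu series of homogeneous braid knots.
The last two results concern $\mathfrak{sl}_2$, which sees $\Theta_K$ only at $T_1=1$, whereas the content of Conjecture~\ref{conj:BV} is the dependence on $T_1$.

The purpose of this article is to prove the conjecture by dynamics.
A related flow loop count is due to Park \cite{Par}.
For homogeneous braid knots, he showed that the perturbative $\mathfrak{sl}_2$ state sum, re-expanded at the origin, counts flow loops on a knot holder weighted by their linking numbers.
Its leading term is then simple because it comes from the empty collection of loops.
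We make a similar expansion in one of the two variables of $\theta$, for arbitrary fibered knots.
The variable $T_2$ records the period of a flow loop, and $T_1$ enters its weight, which is an equivariant version of the self-linking number.

\subsection*{Summary of main results}

Write $\lambda(K)$ for the Hopf invariant of a fibered knot, normalized so that it counts the negative Hopf bands in a Hopf plumbing.

\begin{mainthm}\label{thm:A}
Conjecture~\ref{conj:BV} is true.
More precisely, for every fibered knot $K$ of genus $g$, the coefficient of $T_2^{2g}$ in $\theta_K$ is
\[
\bigl(g-\lambda(K)\bigr)\,T_1^g\Delta_K(T_1).
\]
\end{mainthm}

Put $T_3=T_1T_2$ and $\theta_0=\theta_K/\Delta_K(T_1)\Delta_K(T_2)\Delta_K(T_3)$.
The conjecture says that the poles of $\theta_0$ in the variable $T_1$ disappear in a limit.
We compute these poles.
Here is the statement at a simple root; Propositions~\ref{prop:torsion} and~\ref{prop:flow} allow multiple roots.

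\begin{mainthm}\label{thm:B}
Let $K$ be any knot and let $\tau$ be a simple root of $\Delta_K$.
There is an explicit infinitesimal deformation $\rho$ of an abelian representation of the knot group, with character
$\tr\rho(\gamma)=1+\tau^{\deg\gamma}+\epsilon\,\ell(\gamma)$, where $\epsilon^2=0$,
whose twisted Alexander polynomial $\Delta^\rho_K$ satisfies
\[
\operatorname*{Res}_{T_1=\tau}\theta_0(T_1,t)=-\frac{d}{d\epsilon}\log\Delta_K^{\rho}(t).
\]
If $K$ is fibered, the expansion of this function at $t=0$ is the flow loop count
\[
\sum_{\gamma}\frac{\sign\gamma}{\mult\gamma}\;\ell(\gamma)\,t^{\deg\gamma}.
\]
\end{mainthm}

We also need to bound the degree of $\theta_K$.
For this we prove a second conjecture of \cite{BV}, for which we know of no earlier proof.

\begin{mainthm}\label{thm:C}
For every knot, $\theta_K(T_1,T_2)=\Theta_K(T_1,T_2,T_3^{-1})$, where the two-loop polynomial is normalized as in Section~\ref{sec:loop}.
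\end{mainthm}

The hexagonal symmetry and the genus bound for $\theta$ predicted in \cite{BV} then follow from the known properties of $\Theta_K$.
In the other direction, Theorems~\ref{thm:A} and~\ref{thm:B} become statements about the Kontsevich integral.

\subsection*{Organization of the paper}
Section~\ref{sec:theta} recalls $\theta$, writes it as a trace, and finds three operators conserved at each crossing.
Section~\ref{sec:verma} uses them to prove Theorem~\ref{thm:C}.
Section~\ref{sec:torsion} relates $\theta$ to twisted Alexander polynomials; from the earlier sections it needs only Section~\ref{sec:def}.
Section~\ref{sec:flow} passes to flow loops and proves Theorems~\ref{thm:B} and~\ref{thm:A}.

\subsection*{Future directions}
\begin{itemize}
\item Our flow loop count gives the polar part of $\theta_0$.
It would be interesting to compare all of $\theta_0$ with Watanabe's count of flow graphs in surface bundles \cite{Wat}.
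\item One may ask whether the higher loop polynomials determine the higher derivatives of $\Delta^\rho_K$ at reducible characters.
This would give a sequence of tests for fiberedness.
\end{itemize}

\section{The $\theta$ invariant as a state sum}\label{sec:theta}

In this section we recall the definition of $\theta$ and translate it into operators.

\subsection{Definition}\label{sec:def}
Draw $K$ as a long knot running upward, with both strands pointing upward at every crossing.
An edge $k$ has a successor $k^+$ and a rotation number $\varphi_k$, counterclockwise being positive.
A crossing $c=(s,i,j)$ has sign $s$, incoming over-edge $i$ and incoming under-edge $j$.
Thus $i$ is on the left if $s=1$ and on the right if $s=-1$.
Let $A(T)$ be the matrix of the linear system
\begin{equation}\label{eq:A}
z_i-T^sz_{i^+}-(1-T^s)z_{j^+}=0,\qquad z_j-z_{j^+}=0,\qquad z_{\mathrm{last}}=0,
\end{equation}
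with each row indexed by its first variable.
Then $\det A(T)=T^{(w+\varphi)/2}\Delta_K(T)$, where $w$ is the writhe, $\varphi=\sum\varphi_k$, and $\Delta_K$ is symmetric with $\Delta_K(1)=1$.
For $\nu=1,2,3$, let $g_{\nu kl}$ be the entries of $A(T_\nu)^{-1}$.
At a crossing we abbreviate
\[
a=T_1^s,\qquad b=T_2^s,\qquad \kappa=\frac{ab-1}{b-1}.
\]

\begin{defn}[\cite{BV}]
Set $\theta_K=\Delta_K(T_1)\Delta_K(T_2)\Delta_K(T_3)\,\theta_0$, where
\[
\theta_0=\sum_cF_1(c)+\sum_{c_0,c_1}F_2(c_0,c_1)+\sum_k\varphi_k\bigl(g_{3kk}-\tfrac12\bigr)
\]
and, after collecting terms,
\begin{align*}
F_1(c)&=s\Bigl[\tfrac12-g_{3ii}+\bigl(g_{1ii}+(\kappa-1)g_{1ji}\bigr)\bigl(bg_{2ji}-g_{2jj}+g_{3jj}\bigr)\\
&\qquad+\bigl(2g_{2jj}-(b-1)g_{2ji}\bigr)g_{3ii}-(g_{2ii}+bg_{2ji})g_{3jj}+(ab-1)g_{2ji}g_{3ji}\\
&\qquad+\kappa g_{3ji}\bigl(1-bg_{1ii}-(a-1)(b+1)g_{1ji}+(b-2)g_{2jj}+g_{2ij}\bigr)\Bigr],\\
F_2(c_0,c_1)&=s_1\kappa_1(a_0-1)\,g_{1j_1i_0}\,g_{3j_0i_1}\bigl(b_0g_{2i_1i_0}-g_{2i_1j_0}-b_0g_{2j_1i_0}+g_{2j_1j_0}\bigr).
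\end{align*}
\end{defn}

For a polynomial $P$ in commuting variables $p_{\nu k},x_{\nu k}$, define $\langle P\rangle$ by Wick's rule.
That is, we sum over all complete pairings of the $p$'s with the $x$'s of the same $\nu$, and the pair $p_{\nu k},x_{\nu l}$ contributes $g_{\nu kl}$.
Let $W_c$ be $F_1(c)$ with each $g_{\nu kl}$ replaced by $p_{\nu k}x_{\nu l}$, and let
\[
U_c=(1-a)\,p_{1j}(p_{2i}-p_{2j})x_{3i},\qquad V_c=-s\kappa\,p_{3j}x_{1i}(bx_{2i}-x_{2j}).
\]
The ratio $s\kappa/(a-1)$ is the same for both signs $s$.
Hence
\begin{equation}\label{eq:wick}
F_1(c)=\langle W_c\rangle,\qquad F_2(c_0,c_1)=\langle V_{c_0}U_{c_1}\rangle .
\end{equation}

\subsection{Traces}
Until the end of Section~\ref{sec:verma}, the diagram is a braid on $N$ strands, with strands $2,\dots,N$ closed on the right.
The closing edges have $\varphi_k=-1$ and the others have $\varphi_k=0$.

Attach to each edge a copy of the space $\F$ of polynomials in $p_1,p_2,p_3$, and let $x_\nu=\partial/\partial p_\nu$.
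Let $B_c$ be the substitution
\[
p_{\nu i}\mapsto T_\nu^sp_{\nu i^+}+(1-T_\nu^s)p_{\nu j^+},\qquad p_{\nu j}\mapsto p_{\nu j^+}.
\]
For an operator on $\F^{\otimes N}$, let $\tr'$ be the sum of its diagonal entries over the monomials not involving the first strand.
For a polynomial $P$ in the $p$'s and $x$'s, let $\widehat P$ be the operator obtained by writing every $x$ to the left of every $p$.
The next lemma is Rozansky's method \cite{Roz98}, which is also the first step in Park's argument.

\begin{lem}\label{lem:trace}
For each crossing, let $P_c$ be a polynomial in the variables of its incoming edges.
Then the following trace converges $(T_1-1,T_2-1)$-adically, and
\[
\tr'\prod_cB_c\widehat P_c=\Bigl\langle\prod_cP_c\Bigr\rangle\Big/\prod_\nu\det A(T_\nu).
\]
\end{lem}

\begin{proof}
It is enough to treat one $\nu$ and the generating function $\prod_cP_c=\exp\sum_k(\mathsf t_kp_k+\mathsf s_kx_k)$.
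On the closed strands the composite operator has the form $f\mapsto h\cdot(f\circ\phi)$, with $\phi$ affine.
Its linear part $\phi'$ is nilpotent at $T_\nu=1$, because the closure is connected.
By MacMahon's master theorem, the trace converges to the value of $h$ at the fixed point of $\phi$, divided by $\det(1-\phi')=\det A$.
The fixed point assigns values $z_k$ to the edges with $Az=\mathsf s$.
There $h=\exp\sum\mathsf t_kz_k=\exp(\mathsf tA^{-1}\mathsf s)$, which is the generating function of Wick's rule.
\end{proof}

Introduce a formal parameter $\delta$, and from now on take
\[
P_c=1+\delta(U_c+V_c)+\delta^2\bigl(W_c+\tfrac12(U_c+V_c)^2\bigr).
\]
Unbalanced monomials have no pairings, so \eqref{eq:wick} gives
\begin{equation}\label{eq:PP}
\Bigl\langle\prod_cP_c\Bigr\rangle\equiv1+\delta^2\Bigl(\sum F_1+\sum F_2\Bigr).
\end{equation}
Here and in Section~\ref{sec:verma}, $\equiv$ means equality modulo $\delta^3$.

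\subsection{Conserved operators}
Put $\beta=1/(T_2-1)$, $n_\nu=p_\nu x_\nu$ and $\tilde x_1=x_1+\delta p_2x_3$.
For operators $f,h$ on $\F$, write
\[
\overline f=f\otimes1+1\otimes f,\qquad f*h=(1+\beta)f\otimes h+\beta\,h\otimes f,\qquad f\wedge h=f\otimes h-h\otimes f.
\]

\begin{lem}\label{lem:conserved}
Modulo $\delta^3$, the operator $B_c\widehat P_c$ commutes with
\begin{align*}
\E_1&=\overline{x_1}+\delta\,\overline{p_2x_3},\\
\E_2&=\overline{x_2}+\delta^2\bigl(x_2*n_1-x_2\wedge(n_3+\tfrac12)\bigr),\\
\E_3&=\overline{x_3}-\delta\,x_2*\tilde x_1+\delta^2\,x_3*(n_2-n_1).
\end{align*}
Moreover, if $\ev_k$ sets the variables of the edge $k$ to zero, then
\[
\ev_j\widehat P_c\equiv\bigl(1+s\delta^2(\tfrac12+n_3-n_2)\bigr)\ev_j .
\]
\end{lem}

\begin{proof}
\textbf{Step 1: Adapted coordinates.}Use the coordinates $y_\nu=p_{\nu j}$ and $d_\nu=p_{\nu i}-p_{\nu j}$, and set
\begin{gather*}
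e_\nu=\partial/\partial y_\nu,\qquad \xi_\nu=\partial/\partial d_\nu,\qquad X=(b+1)\xi_2-e_2,\\
m_\nu=d_\nu\xi_\nu,\qquad \pi_\nu=y_\nu\xi_\nu,\qquad \sigma_\nu=y_\nu e_\nu .
\end{gather*}
For an operator $C$ on $\F\otimes\F$, let $C^\inn$ be $C$ acting on the incoming edges.
Let $C^\out=B_c^{-1}CB_c$ and $\nabla C=C^\out-C^\inn$.
With $t=a,b,ab$ for $\nu=1,2,3$, the operators on the four edges become
\[
\begin{array}{c|cccc}
&i&j&i^+&j^+\\ \hline
p&y+d&y&y+d/t&y\\
x&\xi&e-\xi&t\xi&e-t\xi\\
n&m+\pi&\sigma-\pi&m+t\pi&\sigma-t\pi
\end{array}
\]
For both signs of the crossing,
\[
(f*h)^\inn=\frac{s}{b-1}(bf_ih_j+f_jh_i),\qquad (f\wedge h)^\inn=s(f_ih_j-f_jh_i),
\]
and the outgoing versions are obtained by replacing $(i,j)$ with $(j^+,i^+)$.

We have $U=(1-a)y_1d_2\xi_3$ and $V=-s\kappa y_3\xi_1X$, each a product of commuting operators.
Also $\widehat{UV}=VU=UV+s\kappa(a-1)(b+1)\pi_1\pi_3$.
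The last term cancels the term of $\widehat W$ containing the factor $(a-1)(b+1)$.
Substituting
\[
g_{ii}\mapsto m+\pi+1,\quad g_{jj}\mapsto\sigma-\pi+1,\quad g_{ji}\mapsto\pi,\quad g_{ij}\mapsto\sigma-\pi+de-m
\]
in the rest of $F_1$, we obtain $\widehat P_c\equiv e^{\delta U}e^{\delta V}(1+s\delta^2W')$, where
\begin{align*}
W'&=(m_1+\kappa\pi_1)(y_2X+\sigma_3-\pi_3)-b\kappa(m_1+\pi_1)\pi_3\\
&\quad+m_3\bigl(2\sigma_2-(b+1)\pi_2\bigr)-\sigma_3\bigl(m_2+(b+1)\pi_2\bigr)\\
&\quad+\pi_3\bigl((ab+1)\sigma_2+(1-\kappa)(m_2+1)+\kappa d_2e_2\bigr)-y_2X+m_3-m_2+\tfrac12 .
\end{align*}
Setting $y=0$ proves the second assertion.

\textbf{Step 2: Commutators.}
Write $\E_\nu=e_\nu+\delta C_\nu+\delta^2D_\nu$ and $\partial_\nu=[e_\nu,\,\cdot\,]$.
We must show that $\widehat P_c\E_\nu^\inn\widehat P_c^{-1}\equiv\E_\nu^\out$.
This amounts to
\begin{equation}\label{eq:need}
\nabla C_\nu=-\partial_\nu(U+V),\qquad
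s\nabla D_\nu=-\partial_\nu W'+s[V,C_\nu^\inn]+s[U,C_\nu^\inn-\partial_\nu V].
\end{equation}

For $\nu=1$ we have $C_1^\inn=y_2e_3+d_2\xi_3$ and $D_1=0$.
Then $\nabla C_1=(a-1)d_2\xi_3=-\partial_1U$.
The operator $C_1^\inn$ commutes with $U$, and
\[
s[V,C_1^\inn]=\kappa\xi_1\bigl(y_2X+\sigma_3-(b+1)\pi_3\bigr)=\partial_1W'.
\]

For $\nu=2$ we have $C_2=\partial_2U=\partial_2V=0$, and the table gives
\begin{align*}
-s\nabla(x_2*n_1)&=(m_1+\kappa\pi_1)X,\\
s\nabla\bigl(x_2\wedge(n_3+\tfrac12)\bigr)&=\bigl(2m_3+(ab+1)\pi_3\bigr)e_2-(b+1)(m_3+\sigma_3)\xi_2-X.
\end{align*}
The two right-hand sides add up to $\partial_2W'$.

For $\nu=3$ we have
\[
C_3^\inn=-\frac{s}{b-1}(be_1\xi_2-\xi_1X),\qquad C_3^\out=-\frac{sb}{b-1}(e_1\xi_2-a\xi_1X).
\]
Hence $\nabla C_3=s\kappa\xi_1X=-\partial_3V$ and $[V,C_3^\inn]=0$.
Finally,
\begin{align*}
s[U,C_3^\out]&=(1-\kappa)\xi_3\bigl(m_2+1+\sigma_1-a(b+1)\pi_1\bigr),\\
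s\nabla(x_3*n_1)&=e_3(m_1+\kappa\pi_1)-\xi_3\bigl((1+b\kappa)m_1+(1-\kappa)\sigma_1\bigr)\\
&\quad-(b+1)(\kappa+a\kappa-a)\xi_3\pi_1,\\
s\nabla\bigl(x_2*(p_2x_3)-x_3*n_2\bigr)&=-e_3\bigl(m_2+(b+1)\pi_2\bigr)+\xi_3\bigl((ab+1)\sigma_2+\kappa d_2e_2\bigr).
\end{align*}
The three right-hand sides add up to $\partial_3W'$.
This proves \eqref{eq:need} in all cases.
\end{proof}

\section{The two-loop polynomial from Verma modules}\label{sec:verma}

In this section we prove Theorem~\ref{thm:C}.
Bar-Natan and van der Veen modeled their formula on $\mathfrak{sl}_3$, and Rozansky \cite{Roz03} used $\mathfrak{sl}_3$ to compute $\Theta_K$.
We make the comparison exact by characterizing the $R$-matrix through its conserved operators.
Related descriptions of $R$-matrices appear in \cite{GKa,GS}.

\subsection{The loop expansion}\label{sec:loop}
Let $q=e^\hbar$, with $\hbar=\delta^2$.
Normalize roots by $(\alpha,\alpha)=2$, and let $\varrho$ be the Weyl vector.
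For a dominant weight $\Lambda$, put $T_\alpha=q^{-(\Lambda+\varrho,\alpha)}$.
Let $J$ be the quantum invariant of the $0$-framed knot $K$ colored by $\Lambda$, divided by that of the unknot.
We use the following known facts.

\begin{enumerate}
\item The two-loop polynomial $\Theta_K(t_1,t_2,t_3)$ is a Laurent polynomial on the torus $t_1t_2t_3=1$.
It is invariant under permutation and simultaneous inversion of the variables, and it changes sign under mirror image \cite{Roz03,GKr}.
\item Put $\Theta_0=\Theta_K/\prod\Delta_K(t_i)$.
Then $\log J$ is given by a unique power series in $\hbar$ and $\hbar(\Lambda+\varrho)$.
Its $\hbar^0$ term is $-\sum_{\alpha>0}\log\Delta_K(T_\alpha)$.
Its $\hbar^1$ term is a universal nonzero constant times
\[
\sum f_{klm}f^{klm}\,\Theta_0(T_{\alpha(k)},T_{\alpha(l)},T_{\alpha(m)}),
\]
where $f$ is the structure tensor in a basis of weight vectors with weights $\alpha(k)$ \cite{Roz03}.
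\item If $K$ has genus $g$, the degree of $\Theta_K(t_1,t_2,t_1^{-1}t_2^{-1})$ in $t_1$ is at most $2g$ \cite{Oht}.
By symmetry, every monomial $t_1^kt_2^l$ in it satisfies
\begin{equation}\label{eq:hexagon}
|k|,\ |l|,\ |k-l|\le2g.
\end{equation}
\end{enumerate}

Write $J_2$ and $J_3$ for the series of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.
We fix the normalization of $\Theta_K$ by
\begin{equation}\label{eq:J2}
J_2(T)=\Delta_K(T)^{-1}\bigl(1+\hbar\,\Theta_0(1,T,T^{-1})+O(\hbar^2)\bigr).
\end{equation}
Let $\alpha_1,\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$ be the positive roots of $\mathfrak{sl}_3$, and put $T_\nu=T_{\alpha_\nu}$.
For $\mathfrak{sl}_r$ the sum $\sum f_{klm}f^{klm}$ is $2r(r^2-1)$, up to a universal sign.
In $\mathfrak{sl}_3$ the triples of weights $\{0,\alpha_\nu,-\alpha_\nu\}$ contribute $12$ for each $\nu$, as in $\mathfrak{sl}_2$.
The triples $\pm\{\alpha_1,\alpha_2,-\alpha_3\}$ contribute the remaining $12$.
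Therefore
\begin{equation}\label{eq:ratio}
J_3\Big/\prod_\nu J_2(T_\nu)=1+\hbar\,\Theta_0(T_1,T_2,T_3^{-1})+O(\hbar^2).
\end{equation}

\subsection{The $R$-matrix}
We follow the conventions of \cite{CP}, with their $q$ equal to our $q^{1/2}$.
The coproduct of $E_\nu$, for $\nu=1,2$, is $E_\nu\otimes K_\nu+1\otimes E_\nu$.
The $R$-matrix is $q^{(\mathrm{wt},\mathrm{wt})/2}$ times a series $1+\cdots$ in $U^+\otimes U^-$.
Define $E_3$ by $\delta E_3=E_2E_1-q^{1/2}E_1E_2$.
The Serre relations become $E_2E_3=q^{-1/2}E_3E_2$ and $E_3E_1=q^{-1/2}E_1E_3$.

As a $U^+$-module, the dual Verma module of highest weight $\Lambda$ is the graded dual of $U^+$.
We identify it with $\F$ by $f\mapsto\sum f(E_1^{k_1}E_3^{k_3}E_2^{k_2})\,p^{\mathbf k}/\mathbf k!$.
The weight is then $\Lambda-\mathbf n$, where $\mathbf n=\sum n_\nu\alpha_\nu$, and the relations above give
\[
E_1=q^{(n_2-n_3)/2}x_1+\delta\,\frac{q^{n_2/2}-q^{-n_2/2}}{n_2(q^{1/2}-q^{-1/2})}\,p_2x_3,\qquad E_2=x_2,\qquad E_3=q^{-n_2/2}x_3 .
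\]
These are power series in $\delta$ whose coefficients are differential operators.

Conjugate the $k$-th strand by $q^{-k(\Lambda,\mathbf n)/2}$.
Up to scalars, the action on two adjacent strands becomes independent of $\Lambda$.
With $\mathsf K_\nu=q^{-(\alpha_\nu,\mathbf n)/2}$, it is
\begin{align*}
\sE_\nu&=E_\nu\otimes\mathsf K_\nu+1\otimes E_\nu\qquad(\nu=1,2),\\
\sE_3&=E_3\otimes\mathsf K_3+1\otimes E_3-\delta^{-1}(q^{1/2}-q^{-1/2})\,E_2\otimes E_1\mathsf K_2 .
\end{align*}
Let $\R_c$ be the conjugated braiding at $c$, divided by $q^{s(\Lambda,\Lambda)/2}$.
It satisfies
\begin{equation}\label{eq:R}
\R_c\sE_\nu=\sE_\nu\R_c,\qquad \ev_jB_c^{-1}\R_c=q^{s(n_1+n_2+2n_3)}\ev_j .
\end{equation}
For the second identity, note that only the first term of the $R$-matrix can leave a highest weight vector on the under-strand.
That term acts on the over-strand by $q^{-s(\Lambda,\mathbf n)}=q^{s(\varrho,\mathbf n)}\prod T_\nu^{sn_\nu}$.

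\begin{lem}\label{lem:unique}
The equations \eqref{eq:R} determine $\R_c$, and they determine it modulo any power of $\delta$.
For indeterminates $T_1,T_2$ they have a solution in which each $\delta$-coefficient of $B_c^{-1}\R_c$ is a differential operator over $\Q[T_1^{\pm1},T_2^{\pm1}]$.
\end{lem}

\begin{proof}
Use the coordinates $(y,d)$, so that $\sE_\nu=e_\nu+O(\delta)$, and define
\[
\Xi f=\sum_{\mathbf k}\frac{y^{\mathbf k}}{\mathbf k!}\,\ev_j\bigl(\sE_1^{k_1}\sE_3^{k_3}\sE_2^{k_2}f\bigr).
\]
Define $\Xi^+$ in the same way on the outgoing edges.
Both are the identity at $\delta=0$, by Taylor's formula.
We have $\ev_j\Xi=\ev_j$, and $\Xi\sE_\nu\Xi^{-1}$ is $E_\nu$ acting on the variables $y$ alone.
So \eqref{eq:R} is equivalent to
\[
\R_c=(\Xi^+)^{-1}B_c\,q^{s(m_1+m_2+2m_3)}\,\Xi .
\]

It remains to see that the coefficient $\Xi_k$ of $\delta^k$ in $\Xi$ is a differential operator for $k>0$.
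By induction, the commutators $[e_\nu,\Xi_k]$ are differential operators.
Integrating their coefficients from $y=0$ gives a differential operator $\Xi_k'$ with the same commutators and with $\ev_j\Xi_k'=0$.
The difference $\Xi_k-\Xi_k'$ commutes with every $e_\nu$ and is killed by $\ev_j$, so it is zero.
The same argument applies to $\Xi^+$.
\end{proof}

We claim that
\begin{equation}\label{eq:J3}
J_3=\bigl(q^4T_1T_2T_3\bigr)^{(w-N+1)/2}\,\tr'\Bigl(\prod_c\R_c\cdot\bigl(q^{-n_1-n_2-2n_3}\bigr)^{\otimes N}\Bigr).
\end{equation}
By Lemmas~\ref{lem:trace} and~\ref{lem:unique}, the right-hand side converges in $\Q[[T_1-1,T_2-1,\delta]]$.
So it suffices to check \eqref{eq:J3} at each dominant $\Lambda$.
There it is the usual quantum trace with its framing correction, taken over the dual Verma module instead of its finite-dimensional submodule $L_\Lambda$.
Choose a weight basis adapted to $L_\Lambda$.
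The braid carries $L_\Lambda$ along its strands and permutes them cyclically, and the first strand is in $L_\Lambda$.
Hence every nonzero diagonal entry has all strands in $L_\Lambda$, which proves the claim.

The same discussion applies to $\mathfrak{sl}_2$, with a single variable $p$.
There $\sE=x\otimes q^{-n}+1\otimes x$, the expression $n_1+n_2+2n_3$ is replaced by $n$, and $q^4T_1T_2T_3$ is replaced by $qT$.
Write the $\mathfrak{sl}_2$ crossing operator in the variables $(p_\nu,T_\nu)$ as $B_c(1+\delta^2Y_{\nu,c}+\cdots)$.

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textbf{Step 1: A change of basis.}
Define
\begin{align*}
G&=\exp(-\delta\beta\,p_3x_1x_2)\,q^{\beta n_1(n_2-n_3)},\\
\omega&=\tfrac12(n_3-n_2)\otimes n_1+\tfrac12\,n_2\otimes n_3-n_3\otimes n_2+\tfrac12\,n_2\wedge1 .
\end{align*}
On $\F^{\otimes N}$ let $\Gamma_N=G^{\otimes N}\prod_{k<l}q^{\omega_{kl}}$, where $\omega_{kl}$ is $\omega$ acting on strands $k$ and $l$.
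Using $[p_3x_1x_2,p_2x_3]=x_1(n_3-n_2)$, we find
\[
G\tilde x_1G^{-1}\equiv\tilde x_1,\quad Gx_2G^{-1}\equiv q^{-\beta n_1}x_2,\quad Gx_3G^{-1}\equiv q^{\beta(n_1-n_2)}x_3+\delta\beta\,\tilde x_1x_2 .
\]
Set $\sE_\nu'=\sE_\nu+\delta^2x_\nu\otimes n_\nu$.
Then
\begin{align*}
q^\omega\sE_1'q^{-\omega}&\equiv q^{(\overline{n_2}-\overline{n_3})/2}\,\E_1,\\
q^\omega\sE_2'q^{-\omega}&\equiv x_2\otimes q^{n_1-n_3-1/2}+q^{n_3+1/2}\otimes x_2,\\
q^\omega\sE_3'q^{-\omega}&\equiv q^{-\overline{n_2}/2}\bigl(x_3\otimes q^{n_2-n_1}+1\otimes x_3\bigr)-\delta\,x_2\otimes\tilde x_1 .
\end{align*}
Conjugating further by $G\otimes G$, we see that the three operators $\Gamma_2\sE'_\nu\Gamma_2^{-1}$ are congruent to
\begin{equation}\label{eq:three}
q^{(\overline{n_2}-\overline{n_3})/2}\E_1,\qquad q^{-\beta\overline{n_1}}\E_2,\qquad q^{\beta(\overline{n_1}-\overline{n_2})-\overline{n_2}/2}\E_3+\delta\beta\,\E_1\E_2 .
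\end{equation}

\textbf{Step 2: Identification of the crossings.}
We claim that
\begin{equation}\label{eq:compare}
\Gamma_2\R_c\Gamma_2^{-1}\equiv B_c\Bigl(q^{-s/2}\widehat P_c+\delta^2\sum_\nu Y_{\nu,c}\Bigr).
\end{equation}
The operators $\overline{n_\nu}$ commute with $B_c$.
So Lemma~\ref{lem:conserved} shows that $B_c\widehat P_c$ commutes with the operators \eqref{eq:three} modulo $\delta^3$.
By the definition of $Y_{\nu,c}$, adding $\delta^2Y_{\nu,c}$ compensates for the remaining term $-\delta^2x_\nu\otimes n_\nu$ of $\Gamma_2\sE_\nu\Gamma_2^{-1}$.
Thus both sides of \eqref{eq:compare} commute with every $\Gamma_2\sE_\nu\Gamma_2^{-1}$ modulo $\delta^3$.

Next, $G$ preserves weights and constant terms, and only the last summand of $\omega$ survives evaluation on one edge.
Hence conjugation by $\Gamma_2$ multiplies the right-hand side of the second equation in \eqref{eq:R} by $q^{-sn_2}$.
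Applying $\ev_jB_c^{-1}$ to the left side of \eqref{eq:compare} therefore gives $q^{s(n_1+2n_3)}\ev_j$.
By Lemma~\ref{lem:conserved}, the right side gives $q^{s(n_3-n_2)+s(n_1+n_2+n_3)}\ev_j$ modulo $\delta^3$, which is the same.
Lemma~\ref{lem:unique} now proves \eqref{eq:compare}.

\textbf{Step 3: Taking the trace.}
Modulo $\delta^3$, conjugation by $\Gamma_N$ acts on each $\R_c$ as conjugation by $\Gamma_2$.
Indeed, the other factors of $\Gamma_N$ involve the two strands only at order $\delta^2$ and only through the $\overline{n_\nu}$.
Since $\Gamma_N$ preserves the weight of each strand, it commutes with the diagonal operator in \eqref{eq:J3} and does not change $\tr'$.

Now evaluate \eqref{eq:J3} by Lemma~\ref{lem:trace} and \eqref{eq:PP}, and divide by the three $\mathfrak{sl}_2$ formulas.
The terms $Y_{\nu,c}$ cancel.
What remains on each closing edge is $q^{-n_3}$, where $n_3=x_3p_3-1$.
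So the coefficient of $\hbar$ in \eqref{eq:ratio} is
\[
\frac{w-N+1}{2}-\frac w2+\sum F_1+\sum F_2-\sum_{k\ \mathrm{closing}}(g_{3kk}-1)=\theta_0 .\qedhere
\]
\end{proof}

\section{Twisted Alexander polynomials from $\theta$}\label{sec:torsion}

In this section the diagram is again arbitrary, and we write $t=T_2$.
The formula for $\theta_0$ has degree one in the entries of $A(T_1)^{-1}$:
\begin{equation}\label{eq:M}
\theta_0=M_0+\sum_{k,l}M_{kl}\,g_{1kl}.
\end{equation}
Expanding $g_2$, $g_3$ and $\beta$ at $t=0$, we regard $M_0$ and the $M_{kl}$ as elements of $\Q[T_1^{\pm1}]((t))$.
For a column $u$ and a row $v$, put $M(u,v)=\sum M_{kl}u_kv_l$.
Our aim is to interpret $M(u,v)$ when $u$ and $v$ are null vectors of $A(T_1)$.

\subsection{Deforming an abelian representation}
Let $S$ be a quotient ring of $\Q[T_1^{\pm1}]/(\Delta_K)$.
Note that $1-T_1$ is a unit in $S$.
Let $u^0,v^0$ be vectors over $S$ with $A(T_1)u^0=0$ and $v^0A(T_1)=0$.
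We work over $S'=S[\ve,\ve']/(\ve^2,\ve'^2)$, and put $u=\ve u^0$, $v=\ve'v^0$ and $\epsilon=\ve\ve'$.
At each crossing,
\begin{equation}\label{eq:uv}
u_i=au_{i^+}+(1-a)u_j,\quad u_{j^+}=u_j,\quad v_{i^+}=av_i,\quad v_{j^+}=v_j+(1-a)v_i .
\end{equation}

Both $f_k=v_k$ and $f_k=u_kv_k$ satisfy $f_i+f_j=f_{i^+}+f_{j^+}$.
So each has a potential on the regions of the diagram, which increases by $f_k$ when we cross the edge $k$ from left to right.
Let $\chi^f_k$ be its value on the right of $k$, and define
\[
u_k^*=\chi_k^v-T_1(\chi_k^v-v_k),\qquad
\rho_k=\begin{pmatrix}1-u_ku_k^*&u_k^*\\(1-T_1)u_k&T_1+u_ku_k^*\end{pmatrix}.
\]
These matrices are a second-order version of the representations of Burde and de Rham; compare \cite{HPS}.

\begin{lem}
We have $\rho_{j^+}=\rho_j$ and $\rho_i=\rho_j^s\rho_{i^+}\rho_j^{-s}$ at every crossing.
\end{lem}

\begin{proof}
From \eqref{eq:uv} we get $u^*_{j^+}=u^*_j$ and $u^*_{i^+}=au^*_i+(1-a)u^*_j$.
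Together with the equations for $u$, these are the off-diagonal entries of the asserted identities.
Each matrix involved has trace $1+T_1$ and determinant $T_1$, and its diagonal is $(1,T_1)$ modulo $\epsilon$.
Since $1-T_1$ is a unit, such a matrix is determined by its off-diagonal entries.
\end{proof}

These are the Wirtinger relations, with the base point behind the diagram.
We thus have a representation $\rho$ of the knot group in $\mathrm{GL}_2(S')$.
Give the Wirtinger generators degree $1$.
Then $\det\rho(\gamma)=T_1^{\deg\gamma}$, and we define $\ell(\gamma)\in S$ by
\[
\tr\rho(\gamma)=1+T_1^{\deg\gamma}+\epsilon\,\ell(\gamma).
\]

\begin{rmk}
If $\deg\gamma=0$, then $\epsilon\,\ell(\gamma)$ is the product of the two off-diagonal entries of $\rho(\gamma)$.
When $u^0v^0$ is a residue of the inverse Alexander matrix, this is, up to normalization, a residue of the self-linking number of $\gamma$ in the infinite cyclic cover.
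The class function $\ell$ extends this to loops of any degree.
This interpretation is not needed for the proofs.
\end{rmk}

Let $A^\rho$ be the block matrix obtained from \eqref{eq:A} by replacing $T^s$ with $(t\rho_j)^s$.
The substitution $z_k\mapsto(1-t\rho_k)z_k$ conjugates $A^\rho$ into the Fox matrix of the Wirtinger presentation, with the last generator set to zero.
So the twisted Alexander polynomial \cite{Wad} is
\[
\Delta_K^\rho(t)=\frac{\det A^\rho}{(1-t)(1-T_1t)} .
\]
This is the Reidemeister torsion of the knot exterior \cite{Kit}, with coefficients in the commutative ring $S'((t))$.
It is well defined up to $\pm(T_1t^2)^k$.

\subsection{The determinant identity}
The change of frame in the next proof is in the spirit of the factorized holonomies of Kashaev and Reshetikhin \cite{KR}, which were related to torsion by McPhail-Snyder \cite{McS}.

\begin{prop}\label{prop:torsion}
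For every knot, the following holds in $S'((t))$:
\[
\det A^\rho=\det A(t)\,\det A(T_1t)\,\bigl(1-\epsilon\,M(u^0,v^0)\bigr).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: A perturbed linear system.}
Take the terms of $\sum_c(U_c+V_c+W_c)$ which contain $p_1$ or $x_1$, and substitute $p_{1k}=u_k$ and $x_{1k}=v_k$.
The result is a bilinear form $xQp$ in the remaining variables.
Put $\mathbb A_0=A(T_2)\oplus A(T_3)$ and $\mathbb A=\mathbb A_0-Q$.
The parts of $Q$ coming from $U$ and $V$ lie in the off-diagonal blocks.
Expanding the determinant and using \eqref{eq:wick}, we get
\[
\frac{\det\mathbb A}{\det\mathbb A_0}=1-\tr(Q\mathbb A_0^{-1})-\tfrac12\tr\bigl((Q\mathbb A_0^{-1})^2\bigr)=1-M(u,v).
\]
It remains to show that $\det\mathbb A=\det A^\rho$.

Write $(r_k,r_k')$ for $(p_{2k},p_{3k})$, and put $\mu=sv_i(u_i+(\kappa-1)u_j)$.
The four equations of $\mathbb Ap=0$ at a crossing are equivalent to
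\begin{gather}
r_{j^+}=(1+\mu)r_j-s\kappa v_ir_j',\qquad r'_{j^+}=(1-\mu)r_j',\label{eq:j}\\
r_i+br_j=br_{i^+}+r_{j^+},\label{eq:i2}\\
\begin{split}
&ab\,r'_{i^+}+(1-ab)r'_{j^+}-r_i'+(1-a)u_j(r_i-r_j)\\
&\hspace{8em}=s\kappa v_i\bigl(bu_i+(a-1)(b+1)u_j\bigr)r_j' .
\end{split}\label{eq:i3}
\end{gather}
The matrix $1-Q$ is block diagonal over the crossings.
In the order $r_j',r_j,r_i,r_i'$, each block is triangular with diagonal $1-\mu,1+\mu,1,1$.
So $\det(1-Q)=1$, and the equations determine the incoming variables from the outgoing ones.

\textbf{Step 2: Two local solutions.}
For $f=v$ or $f=uv$, put $\Phi_k=\chi^f_k+\beta f_k$.
We call the resulting functions $\Psi$ and $\Omega$, respectively.
For both signs of the crossing, up to a common additive constant,
\[
(\Phi_i,\Phi_j,\Phi_{i^+},\Phi_{j^+})=-\frac{s}{b-1}\,(bf_j,\ f_i,\ f_{j^+},\ bf_{i^+}).
\]
We claim that both columns of
\[
H_k=\begin{pmatrix}1-\Omega_k&\Psi_k\\0&1+\Omega_k\end{pmatrix}
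\]
solve \eqref{eq:j}--\eqref{eq:i3}.
Equations \eqref{eq:j} hold because $\Psi_j-\Psi_{j^+}=s\kappa v_i$ and $\Omega_j-\Omega_{j^+}=\mu$.
Equation \eqref{eq:i2} is the conservation of $f$.
Equation \eqref{eq:i3} is trivial for the first column, since $\ve^2=0$.
For the second column, multiplication by $-s(b-1)$ turns it into
\begin{multline*}
ab\,u_jv_{j^+}+(1-ab)b\,u_{i^+}v_{i^+}-bu_jv_j+(1-a)u_j(bv_j-v_i)\\
=(1-ab)v_i\bigl(bu_i+(a-1)(b+1)u_j\bigr),
\end{multline*}
which follows from \eqref{eq:uv}.

\textbf{Step 3: The change of frame.}
Put $(r_k,r_k')^{\mathsf T}=H_kz_k$.
By Step 2, constant vectors $z$ are local solutions.
The remaining local solutions can be taken to vanish on $j$ and $j^+$.
By \eqref{eq:i2} and \eqref{eq:i3}, they satisfy $z_i=t^sZz_{i^+}$, where
\[
Z=H_i^{-1}\begin{pmatrix}1&0\\(1-a)u_j&a\end{pmatrix}H_{i^+}.
\]
This matrix has determinant $a$, lower left entry $(1-a)u_j$, and first row
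\[
\bigl(1+\Omega_i-\Omega_{i^+}-(1-a)u_j\Psi_i,\quad\Psi_{i^+}-a\Psi_i\bigr).
\]
The terms containing $\beta$ cancel by \eqref{eq:uv}, so only the potentials remain.

If $s=1$, the regions to the right of $i$ and $i^+$ are those to the left and right of $j$.
The first row is then $(1-u_ju_j^*,\,u_j^*)$.
If $s=-1$, they are the regions to the right and left of $j^+$.
The first row is then $(1+T_1^{-1}u_ju_j^*,\,-T_1^{-1}u_j^*)$.
In both cases $Z=\rho_j^s$.

So in the variables $z$, the equations at each crossing are equivalent to those of $A^\rho$.
Let $H$ be the block diagonal matrix of the $H_k$.
Comparing the coefficients of the incoming variables gives $\mathbb AH=(1-Q)HA^\rho$.
Hence $\det\mathbb A=\det A^\rho$.
\end{proof}

\begin{eg}[Right-handed trefoil]\label{eg:trefoil}
Take the crossings $(1,1,4)$, $(1,5,2)$, $(1,3,6)$ and the ring $S=\Q[T_1]/(T_1^2-T_1+1)$.
The adjugate of $A(T_1)$ is $u^0v^0$, where
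\[
u^0=(0,T_1,T_1,1,1,0,0)^{\mathsf T},\qquad v^0=(0,0,1-T_1,1,1,T_1,0).
\]
Elimination gives $\det A^\rho=\det(1-t\rho_7+t^2\rho_2\rho_7)$, in which the coefficient of $\epsilon$ is $T_1^2t^2$.
The proposition therefore says that $\theta_K=-1$ modulo $\Delta_K(T_1)$.
This agrees with the known value
\[
\theta_K=\sum_\pm\Bigl(T_1^{\pm2}+T_2^{\pm2}+T_3^{\pm2}-(T_1T_3)^{\pm1}-(T_2T_3)^{\pm1}-(T_1/T_2)^{\pm1}\Bigr).
\]
The coefficient of $T_2^2$ is $T_1\Delta_K(T_1)$.
\end{eg}

\section{The top coefficient from flow loops}\label{sec:flow}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:A}.

\subsection{Counting flow loops}
Let $K$ be fibered of genus $g$.
Its exterior has as a spine the mapping torus of a self-map of a wedge of $2g$ circles.
This gives a presentation
\[
\bigl\langle\, \mathsf m,\gamma_1,\dots,\gamma_{2g}\ \big|\ \gamma_k=\mathsf m\,\phi(\gamma_k)\,\mathsf m^{-1}\bigr\rangle,
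\]
where $\mathsf m$ is a meridian of degree $1$ and the $\gamma_k$ have degree $0$.

Form a directed graph on the vertices $1,\dots,2g$, with one arrow from $k$ to $l$ for each letter $\gamma_l^{\pm1}$ of $\phi(\gamma_k)$.
Label the arrow by the corresponding term of $\mathsf m\,\partial\phi(\gamma_k)/\partial\gamma_l$, which is a sign times a group element of degree $1$.
This is the symbolic dynamics of a knot holder for the monodromy flow \cite{BW,Par}: the arrows are its strips, and the signs record which strips are flipped.

A \emph{flow loop} $\gamma$ is a closed path in this graph, up to cyclic rotation.
The product of its labels gives a sign, $\sign\gamma$, and a conjugacy class in the knot group.
The degree of this class is the length of the path, so it is positive.
Let $\mult\gamma$ be the number of times $\gamma$ covers a primitive loop.

\begin{prop}\label{prop:flow}
If $K$ is fibered, then for all $S,u^0,v^0$ as in Section~\ref{sec:torsion},
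\[
M(u^0,v^0)=\sum_\gamma\frac{\sign\gamma}{\mult\gamma}\;\ell(\gamma)\,t^{\deg\gamma}\ \in\ t\,S[[t]].
\]
\end{prop}

\begin{proof}
Let $\mathcal T$ be the matrix $(\mathsf m\,\partial\phi(\gamma_k)/\partial\gamma_l)$.
Computing the torsion from the presentation above, as in \cite{GKM}, gives $\det A^\rho=\pm(T_1t^2)^k\det(1-t\rho(\mathcal T))$.
Expanding the traces of the powers of $\rho(\mathcal T)$ over closed paths gives
\[
\det\bigl(1-t\rho(\mathcal T)\bigr)=\exp\Bigl(-\sum_\gamma\frac{\sign\gamma}{\mult\gamma}\,\tr\rho(\gamma)\,t^{\deg\gamma}\Bigr).
\]
Divide by the value at $\ve=\ve'=0$, and compare with Proposition~\ref{prop:torsion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $S=\Q(\tau)$.
Since $\tau$ is a simple root, $A(T_1)^{-1}$ has a simple pole there, and its residue has rank one.
The residue is a product $u^0v^0$ of null vectors of $A(\tau)$.
By \eqref{eq:M}, the residue of $\theta_0$ is $M(u^0,v^0)$.
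Now apply Propositions~\ref{prop:torsion} and~\ref{prop:flow}.
\end{proof}

\subsection{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textbf{Step 1: The limit has no poles.}
Let $L(T_1)\in\Q(T_1)$ be the coefficient of $t^0$ in the expansion of $\theta_0$ at $t=0$.
Put $A(T_1)$ in Smith normal form over $\Q[T_1^{\pm1}]$, with invariant factors $f_k$ dividing $\Delta_K$.
This gives
\[
A(T_1)^{-1}=\sum_k\frac{u^{(k)}v^{(k)}}{f_k},
\]
where $u^{(k)}$ and $v^{(k)}$ have Laurent polynomial entries and are null vectors of $A(T_1)$ modulo $f_k$.
By \eqref{eq:M},
\[
\theta_0=M_0+\sum_k\frac{M(u^{(k)},v^{(k)})}{f_k}.
\]
Apply Proposition~\ref{prop:flow} with $S=\Q[T_1^{\pm1}]/(f_k)$.
There is no flow loop of degree $0$, so the coefficient of $t^0$ in $M(u^{(k)},v^{(k)})$ is divisible by $f_k$.
Hence $L\in\Q[T_1^{\pm1}]$.

\textbf{Step 2: The limit is an integer.}
By Theorem~\ref{thm:C} and \eqref{eq:hexagon}, we have $\theta_K=\vartheta(T_1)\,t^{-2g}+O(t^{1-2g})$, where all exponents of $\vartheta$ lie in $[-2g,0]$.
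Since $K$ is fibered, the extreme terms of $\Delta_K(T)$ are $\pm(T^g+T^{-g})$.
Therefore
\[
\Delta_K(T_1)\Delta_K(t)\Delta_K(T_1t)=T_1^{-g}\Delta_K(T_1)\,t^{-2g}+O(t^{1-2g}).
\]
It follows that $\vartheta=L\cdot T_1^{-g}\Delta_K(T_1)$.
The second factor already has extreme exponents $-2g$ and $0$, so the Laurent polynomial $L$ is a constant $s(K)$.
By the symmetry $\theta_K(T_1^{-1},T_2^{-1})=\theta_K(T_1,T_2)$, the coefficient of $T_2^{2g}$ in $\theta_K$ is $s(K)\,T_1^g\Delta_K(T_1)$.

The defining formula shows that $(T_2-1)\theta_K$ has integer coefficients, because $w-\varphi$ is even.
So $\theta_K$ does too, and $s(K)\in\Z$.
This proves Conjecture~\ref{conj:BV}.

\textbf{Step 3: The value of the integer.}
Let $p$ be an odd prime and $\zeta$ a primitive $p$-th root of unity.
We use two known results.
Willetts \cite{Wil} proved that $J_2\in\Z[[T-1,q-1]]$ and that
\[
\Delta_K(T^p)\,J_2(T)\big|_{q=\zeta}=\mathrm{ADO}_p(T)
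\]
is the ADO polynomial of $K$.\footnote{Conventions for the variable of $\mathrm{ADO}_p$ differ by roots of unity. This multiplies its top coefficient by a factor depending only on $g$ and $p$, which does not affect the argument.}
L\'opez-Neumann and van der Veen \cite{LV} proved that, for fibered $K$, the top degree of $\mathrm{ADO}_p$ is $g(p-1)$ and the top coefficient depends only on $p$, $g$ and $\lambda(K)$.

Reduce modulo $(\zeta-1)^2$, which divides $p$.
By \eqref{eq:J2} and Theorem~\ref{thm:C}, $\mathrm{ADO}_p(T)$ becomes
\[
\Delta_K(T)^{p-1}+(\zeta-1)\,\Delta_K(T)^{p-3}\,\theta_K(1,T).
\]
By Step 2, the coefficient of $T^{g(p-1)}$ is $1+(\zeta-1)s(K)$.
So $(g,\lambda)$ determines $s(K)$ modulo every odd prime, and hence determines $s(K)$.

The numbers $g$, $\lambda$ and $s$ are additive under connected sum, the last because $J_2$ is multiplicative.
The right-handed trefoil, the figure-eight knot and the left-handed trefoil have genus $1$ and $\lambda=0,1,2$.
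They have $s=1,0,-1$, by Example~\ref{eg:trefoil} and the behavior of $\Theta_K$ under mirror image.
So $s=g-\lambda$ for all connected sums of these three knots.
Such sums realize every pair $(g,\lambda)$ with $0\le\lambda\le2g$.
Any fibered knot has its pair in this range after adding enough figure-eight summands.
Therefore $s(K)=g-\lambda(K)$ for every fibered knot.
\end{proof}

\end{document}
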